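\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\renewcommand{\L}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Da}{\mathcal D}
\newcommand{\kk}{\mathsf k}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\pO}{\partial\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[Neumann and regularity problems for Kolmogorov operators]
{The Neumann and regularity problems for Kolmogorov-Fokker-Planck type equations with rough coefficients}
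\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study boundary value problems with $L^p$ data for
\[
\L:=\nabla_X\cdot(A(X)\nabla_X)+X\cdot\nabla_Y-\partial_t
\]
in cylinders $\Omega\times\R^m\times\R$. The matrix $A$ is real, bounded, measurable and uniformly elliptic, and $\Omega$ is a Lipschitz domain or, more generally, a two-sided chord-arc domain. We prove, for each $p\in(1,\infty)$, that the $L^p$ regularity problem is solvable for $\L$ if and only if it is solvable for the elliptic operator $\nabla_X\cdot(A\nabla_X)$. We prove a corresponding result for the Neumann problem, assuming solvability of the adjoint elliptic Dirichlet problem. The boundary Sobolev space involves one tangential derivative, half a derivative along the transport field and one third of a derivative in $Y$. As consequences we obtain the optimal range $1<p<2+\varepsilon$ in Lipschitz domains, solvability of the regularity problem in chord-arc cylinders, and the homogenization of the Neumann and regularity problems for $\L$, a problem posed by Litsg{\aa}rd and Nystr\"om.

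\medskip\noindent
2020 \emph{Mathematics Subject Classification.} 35K65, 35K70, 35H20, 42B37, 35B27.

\medskip\noindent
\emph{Keywords and phrases: Kolmogorov equation, Neumann problem, regularity problem, non-tangential maximal function, Lipschitz domain, chord-arc domain, Littlewood-Paley theory, homogenization.}
\end{abstract}
\maketitle

\section{Introduction}

We consider the Dirichlet problem with Sobolev data, and the Neumann problem, for the operator
\begin{equation}\label{op}
\L:=\nabla_X\cdot(A(X)\nabla_X)+X\cdot\nabla_Y-\partial_t,\qquad (X,Y,t)\in\R^m\times\R^m\times\R,\quad m\geq2.
\end{equation}
The matrix $A$ is real and measurable, it need not be symmetric, and for some $\kappa\geq1$
\begin{equation}\label{ell}
\kappa^{-1}|e|^2\leq A(X)e\cdot e,\qquad |A(X)e|\leq\kappa|e|,\qquad X,e\in\R^m.
\end{equation}
We write $Z=(Y,t)$ and $\L=\E-\T$, where $\E:=\nabla_X\cdot(A\nabla_X)$ and $\T:=\partial_t-X\cdot\nabla_Y$.

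For $A=I_m$ we obtain the operator $\K$ of Kolmogorov \cite{K}, which was a model case for H\"ormander's theory \cite{H}. For measurable coefficients, interior regularity was established in \cite{WZ,GIMV}. Litsg{\aa}rd and Nystr\"om \cite{LN} studied weak solutions of the Dirichlet problem when $X$ is confined to a bounded Lipschitz domain, or to a domain
\begin{equation}\label{graph}
\Omega=\{X=(x,x_m)\in\R^{m-1}\times\R\mid x_m>\psi(x)\},\qquad \|\nabla\psi\|_\infty\leq M.
\end{equation}
Weak solutions have square integrable gradients in the interior. Our aim is to decide when $\nabla_Xu$ is controlled at the boundary, non-tangentially and in $L^p$.

We work in $\Omega\times\R^{m+1}$, where $\Omega$ is \emph{admissible} in the sense of Definition \ref{adm}. This class contains the domains \eqref{graph}, bounded Lipschitz domains with connected boundary, and two-sided chord-arc domains which are bounded or have unbounded boundary. Let $d\in(0,\infty]$ be the diameter of $\Omega$, let $\Sigma:=\pO\times\R^{m+1}$, and let $\|\cdot\|_p$ be the norm of $L^p(\Sigma)$. With $\zeta=(\eta,\tau)$ dual to $Z$, put
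\begin{equation}\label{lam}
V(X,\zeta):=\tau-X\cdot\eta,\qquad \lambda(X,\zeta):=\bigl(d^{-12}+|\eta|^4+V(X,\zeta)^6\bigr)^{1/12}.
\end{equation}
For $f$ on $\Sigma$, we define $\D f(\xi,\cdot)$ by applying the Fourier multiplier $\lambda(\xi,\cdot)$ to $f(\xi,\cdot)$. By the Marcinkiewicz multiplier theorem,
\[
\|\D f\|_p\approx\bigl\||\T|^{1/2}f\bigr\|_p+\bigl\||\nabla_Y|^{1/3}f\bigr\|_p+d^{-1}\|f\|_p,\qquad 1<p<\infty.
\]

We say that the regularity problem $(R)^\L_p$ is solvable if the solutions of
\begin{equation}\label{DP}
\L u=0\ \text{ in }\Omega\times\R^{m+1},\qquad u=f\ \text{ on }\Sigma,
\end{equation}
satisfy
\begin{equation}\label{Rp}
\|N(\nabla_Xu)\|_p\leq c\bigl(\|\nabla_Tf\|_p+\|\D f\|_p\bigr).
\end{equation}
Here $N$ is the non-tangential maximal operator and $\nabla_T$ is the tangential gradient on $\pO$. We say that the Neumann problem $(N)_p^\L$ is solvable if the solutions of
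\begin{equation}\label{NP}
\L u=d^{-2}u\ \text{ in }\Omega\times\R^{m+1},\qquad \partial_\nu u=g\ \text{ on }\Sigma,
\end{equation}
where $\partial_\nu$ is the conormal derivative, satisfy
\begin{equation}\label{Np}
\|N(\nabla_Xu)\|_p\leq c\|g\|_p.
\end{equation}
If $\Omega$ is unbounded, the equation in \eqref{NP} is $\L u=0$. If $\Omega$ is bounded, the zeroth order term amounts to measuring solutions of $\L u=0$ with the weight $e^{-t/d^2}$. The corresponding elliptic problems are denoted by $(R)_p^\E$ and $(N)_p^\E$, and $(D)_{p'}^{\E^*}$ is the $L^{p'}$ Dirichlet problem for the adjoint of $\E$. Precise definitions are given in Section \ref{Sec2}.

Our main results are the following two theorems. In both, the constants in the conclusion depend only on $m$, $\kappa$, $p$, the constants of $\Omega$, and the constants in the hypothesis.

\begin{theorem}\label{thmR}
Let $\Omega$ be admissible, let $A$ satisfy \eqref{ell}, and let $1<p<\infty$. Then $(R)_p^\L$ is solvable if and only if $(R)_p^\E$ is solvable. If this is the case and $\Omega$ is unbounded, then the two sides of \eqref{Rp} are comparable.
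\end{theorem}

\begin{theorem}\label{thmN}
Let $\Omega$ be admissible, let $A$ satisfy \eqref{ell}, and let $1<p<\infty$. If $(N)_p^\E$ and $(D)_{p'}^{\E^*}$ are solvable, then $(N)_p^\L$ is solvable. Conversely, if $\Omega$ is unbounded and $(N)_p^\L$ is solvable, then $(N)_p^\E$ is solvable.
\end{theorem}

The condition $(D)_{p'}^{\E^*}$ follows from $(R)_p^\E$. Hence, in unbounded domains, the two problems are simultaneously solvable for $\L$ and for $\E$ for exactly the same exponents. One part of the estimates needs no elliptic solvability at all.

\begin{theorem}\label{thmU}
Let $\Omega$ be admissible and let $A$ satisfy \eqref{ell}. For every $p\in(1,\infty)$, the boundary values of the solution of \eqref{NP} satisfy $\|\D u\|_p\leq c\|g\|_p$, where $c$ depends only on $m$, $\kappa$, $p$ and the constants of $\Omega$.
\end{theorem}

Theorems \ref{thmR} and \ref{thmN} make the elliptic theory available for $\L$. Recall that $A$ satisfies the Dahlberg-Kenig-Pipher (DKP) condition if, with $\delta(X)=\operatorname{dist}(X,\pO)$, the function $\delta|\nabla A|$ is bounded and $\delta(X)\sup_{B(X,\delta(X)/2)}|\nabla A|^2\d X$ is a Carleson measure.

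\begin{theorem}\label{thmA}
Let $m\geq3$ and assume \eqref{ell}.
\begin{itemize}
\item[(i)] Suppose that $\Omega$ is as in \eqref{graph} and $A$ is symmetric and independent of $x_m$, or that $\L=\K$ and $\Omega$ is a bounded Lipschitz domain with connected boundary. Then there is $\varepsilon>0$ such that $(R)_p^\L$ and $(N)_p^\L$ are solvable for $1<p<2+\varepsilon$.
\item[(ii)] If $\Omega$ is as in \eqref{graph} and $A$ is independent of $x_m$, then $(R)_p^\L$ is solvable for some $p>1$.
\item[(iii)] If $\Omega$ is as in \eqref{graph}, or is a bounded two-sided chord-arc domain, and $A$ satisfies the DKP condition, then $(R)_p^\L$ is solvable for some $p>1$.
\end{itemize}
\end{theorem}

The converse implications show that these statements are sharp. For each $p>2$ both elliptic problems fail for the Laplacian in a suitable wedge, see \cite{Ke}, and hence they fail for $\K$. Mourgoglou \cite{Mo} has constructed matrices as in (ii) and (iii), in the half-space, for which $(N)_p^\E$ fails for every $p$. For these matrices $(N)_p^\L$ also fails for every $p$.

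Finally, we consider homogenization. Let $A$ be $\mathbb Z^m$-periodic, let $\bar A$ be the homogenized matrix, and let $\L^\epsilon$ and $\bar\L$ be the operators \eqref{op} with matrices $A(X/\epsilon)$ and $\bar A$.

\begin{theorem}\label{thmH}
Let $m\geq3$ and let $\Omega$ be as in \eqref{graph}. Assume that $A$ is symmetric, $\mathbb Z^m$-periodic, satisfies \eqref{ell}, and that its modulus of continuity $\theta$ in the variable $x_m$ satisfies $\int_0^1\theta(\rho)^2\d\rho/\rho<\infty$. Then there is $\varepsilon_0>0$ such that, for $1<p<2+\varepsilon_0$, the problems $(R)_p^{\L^\epsilon}$ and $(N)_p^{\L^\epsilon}$ are solvable with constants independent of $\epsilon>0$. For fixed data, $\nabla_Xu_\epsilon\to\nabla_X\bar u$ weakly in $L^2_{\rm loc}(\Omega\times\R^{m+1})$ as $\epsilon\to0$, where $\bar u$ solves the same problem for $\bar\L$.
\end{theorem}

The motivation for this paper is the program of Litsg{\aa}rd and Nystr\"om \cite{LN,LN1,LN2,LN3} on operators of Kolmogorov type in Lipschitz type domains. The closest earlier result is the structure theorem in \cite{LN3}. It states that, for symmetric $A(X)$ in the domains \eqref{graph}, solvability of the $L^p$ Dirichlet problem passes from $\E$ to $\L$. Its proof compares positive measures, and therefore does not apply to data or derivatives of variable sign. The homogenization of the Neumann and regularity problems is stated as open in the introduction of \cite{LN3}, and Theorem \ref{thmH} settles it for $\L$. Kinetic boundary value problems are also a stated motivation for the recent solution of the kinetic Kato problem in \cite{N2}. We do not use that theorem.

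The elliptic theory of the two problems was developed in \cite{JK,V,DK,KP,KS,HKMP,DHP,MT,MPT}, among others. The parabolic theory starts with Brown \cite{B1,B2}, and has been extended to several classes of variable coefficients in \cite{CRS,N1,AEN,DLP1,DLP2,DPU}. We know of no counterpart in the literature for operators of Kolmogorov type. Our coefficients are arbitrary in $X$ but do not depend on $(Y,t)$. Some restriction on this dependence is to be expected: by \cite{Cx}, already for the parabolic Dirichlet problem the exponent $2$ is not inherited from the elliptic operators obtained by freezing time.

We now describe the proof. For fixed $Z$, a solution satisfies $\E u=\T u$. It is therefore the sum of an elliptic solution and the Green potential of $\T u$. The estimates for elliptic Poisson problems in \cite{MPT,FL} ask for a source which is summable over scales, while $\T u$ is only square summable. We recover the missing summability from oscillation in $Z$. Near a boundary point, the boundary Harnack principle reduces the Green potential to a scalar series whose terms have almost disjoint spectra. This series is controlled by a weighted maximal operator, which is bounded under the condition $(D)_{p'}^{\E^*}$.

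A difficulty which has no parabolic analogue is that the size $\lambda(X,\zeta)$ of a frequency depends on $X$. Thus the natural Littlewood-Paley decomposition does not commute with $\E$. We use a different decomposition at each point, and show that the cost of comparing them is absorbed by the decay of a resolvent kernel and of the Green function. The coercivity argument in Lemma \ref{coer} is an adaptation to domains of the one in \cite{N2}, which goes back to Kaplan \cite{Ka}. The length $1/\lambda$ plays the role of the critical radius in Shen's work on Schr\"odinger operators \cite{Sh}.

Section \ref{Sec2} contains the definitions, the elliptic estimates that we use, and the Littlewood-Paley theory. In Section \ref{Sec3} we construct the solutions, estimate their frequency pieces, and prove Theorem \ref{thmU}. Theorems \ref{thmR} and \ref{thmN} are proved in Section \ref{Sec4}, and Theorems \ref{thmA} and \ref{thmH} in Section \ref{Sec5}.

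\section{Preliminaries}\label{Sec2}

Functions are complex-valued and $1<p<\infty$. We write $\la X\ra=1+|X|$, and $\Lip$ stands for compactly supported Lipschitz functions. In sums and suprema, $r$, $s$ and $\rho$ range over $2^{\mathbb Z}$. The constants $c$, and those implicit in $\lesssim$ and $\approx$, depend only on the quantities listed before Theorem \ref{thmR}, unless otherwise indicated.

\subsection{Geometry}
Let $\sigma$ be the restriction of $\mathcal H^{m-1}$ to $\pO$, and let $\Delta(\xi,\rho)=\pO\cap B(\xi,\rho)$.

\begin{definition}\label{adm}
A domain $\Omega\subset\R^m$, which is bounded or has unbounded boundary, is admissible if the following hold.
\begin{itemize}
\item[(a)] $\Omega$ satisfies the interior corkscrew and Harnack chain conditions.
\item[(b)] $\sigma(\Delta(\xi,\rho))\approx\rho^{m-1}$ for $\xi\in\pO$ and $0<\rho\leq d$.
\item[(c)] $\pO$ is rectifiable, and for all Lipschitz $h$ and all $\Delta=\Delta(\xi,\rho)$,
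\[
\fint_\Delta\Bigl|h-\fint_\Delta h\d\sigma\Bigr|\d\sigma\leq c\rho\fint_{\Delta(\xi,c\rho)}|\nabla_Th|\d\sigma.
\]
\end{itemize}
\end{definition}

Two-sided chord-arc domains satisfy (c), see \cite{TT}. Condition (c) is used only for the regularity problem. By (a) and (b), functions in $H^1(\Omega)$ extend to $\R^m$ and have traces in $L^2(\sigma)$, and those with zero trace form $H^1_0(\Omega)$, see \cite{Jo,DFM}. Moreover,
\begin{equation}\label{poi}
\int_{\Omega\cap B(X,s)}|w|^2\lesssim s^2\int_{\Omega\cap B(X,cs)}|\nabla w|^2+\int_{B'}|w|^2
\end{equation}
if $X\in\overline\Omega$, $s\leq d$, and $B'\subset\Omega\cap B(X,s)$ is a ball of radius comparable to $s$. We let $\dot H^1(\Omega)$ be the space of functions with gradient in $L^2(\Omega)$.

For $X\in\R^m$ and $r>0$, put
\[
S_r^X(Y,t):=(r^3Y-r^2tX,\,r^2t),\qquad I_r^X:=S_r^X\bigl(\{|Y|<1,\ |t|<1\}\bigr).
\]
The sets $B(X,r)\times(Z+I_r^X)$ are comparable to the balls of the Kolmogorov group. The substitution
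\begin{equation}\label{norm}
(X,Z)\mapsto(X_0+rX,\,S_r^{X_0}Z)
\end{equation}
takes $\L$ to an operator of the same form in $r^{-1}(\Omega-X_0)$, without changing $\kappa$ or the constants of the domain. It multiplies $\lambda$, $g$, $\nabla_Tf$ and $\D f$ by $r$. It also preserves the family of boxes, because $S_r^{X_0}S_s^X=S_{rs}^{X_0+rX}$.

Fix a large $\Lambda$. Let $\Gamma(\xi)=\{X\in\Omega\mid|X-\xi|<\Lambda\delta(X)\}$ and $B_X=B(X,\delta(X)/4)$. We define
\begin{align*}
N_\E(F)(\xi,Z)&:=\sup_{X\in\Gamma(\xi)}\Bigl(\fint_{B_X}|F(\cdot,Z)|^2\Bigr)^{1/2},\\
N(F)(\xi,Z)&:=\sup_{X\in\Gamma(\xi)}\ \sup_{Z'\in Z+I^\xi_{\delta(X)}}\Bigl(\fint_{B_X}|F(\cdot,Z')|^2\Bigr)^{1/2}.
\end{align*}
The first is the usual elliptic maximal function, and we also use it for functions of $X$ alone. The second dominates both the first and the version with $L^2$ averages in all variables.

\subsection{Weak solutions}
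To treat the two problems together, we set $\gamma=0$ for \eqref{DP} and $\gamma=d^{-2}$ for \eqref{NP}. Let $\Da$ be the space of finite sums of functions $h(\xi)\varphi(Z)$, with $h\in\Lip(\pO)$ and $\varphi$ in the Schwartz class. Let $\Da_0$ be the subspace in which $\widehat\varphi\in C_0^\infty(\{\eta\neq0\})$. A hat always denotes the Fourier transform in $Z$.

\begin{definition}\label{weak}
A function $u\in L^2(\R^{m+1},H^1(\Omega))$ is a weak solution of \eqref{NP} if
\[
\iint_{\Omega\times\R^{m+1}}\bigl(A\nabla_Xu\cdot\nabla_X\phi-u\T\phi+\gamma u\phi\bigr)\d X\d Z=\iint_\Sigma g\phi\d\sigma\d Z
\]
for all $\phi\in C_0^\infty(\R^{2m+1})$. It is a weak solution of \eqref{DP} if it has trace $f$ and the left-hand side vanishes for all $\phi\in C_0^\infty(\Omega\times\R^{m+1})$.
\end{definition}

By Lemma \ref{exist} below, both problems have unique weak solutions for data in $\Da$.

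\begin{definition}
$(R)_p^\L$ is solvable if \eqref{Rp} holds for all $f\in\Da$, and $(N)_p^\L$ is solvable if \eqref{Np} holds for all $g\in\Da$. $(R)_p^\E$ is solvable if, for all $h\in\Lip(\pO)$, the solution $v\in\dot H^1(\Omega)$ of $\E v=0$ with trace $h$ satisfies $\|N_\E(\nabla v)\|_{L^p(\sigma)}\leq c\|\nabla_Th\|_{L^p(\sigma)}$. $(N)_p^\E$ is solvable if, for all $h\in\Lip(\pO)$ with integral zero, the solution $v\in\dot H^1(\Omega)$ with $\partial_\nu v=h$ satisfies $\|N_\E(\nabla v)\|_{L^p(\sigma)}\leq c\|h\|_{L^p(\sigma)}$.
\end{definition}

\begin{remark}\label{ext}
When the estimates hold, the map from the data to $\nabla_Xu$ extends by continuity to all $g\in L^p(\Sigma)$, or to all $f$ in the completion of $\Da$ with respect to the right-hand side of \eqref{Rp}. Convergence in $\|N(\cdot)\|_p$ implies convergence in $L^2_{\rm loc}$. By the kinetic Poincar\'e inequality, see the proof of Lemma 2.3 in \cite{LN}, the extension is therefore the $X$-gradient of a local weak solution. Uniqueness is asserted only in the class of Definition \ref{weak}.
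\end{remark}

\subsection{Elliptic estimates}
If $\E w=F$ in $\Omega$, we write $\partial_\nu w=h$ when
\begin{equation}\label{conormal}
\int_\Omega(A\nabla w\cdot\nabla\phi+F\phi)\d X=\int_{\pO}h\phi\d\sigma\quad\text{for all }\phi\in\Lip(\R^m).
\end{equation}

Let $R$ be the operator $(1-\E)^{-1}$ in $\Omega$, with the Dirichlet or the Neumann condition. Let $R_0$ be the same operator in $\R^m$. Assume that $d\geq1/4$. The corresponding heat kernels are continuous up to the boundary and satisfy Gaussian upper bounds, and in $\R^m$ also Gaussian lower bounds. See \cite{A}, and \cite{GS,LS} for the Neumann condition. Integrating in time, we find that the kernels of $R$ and $R_0$ are continuous off the diagonal, and that
\begin{equation}\label{Rker}
0\leq R(X,X'),\ R_0(X,X')\lesssim\kk(X-X'),\qquad \kk(X):=|X|^{3/2-m}e^{-|X|/c}.
\end{equation}
The exponent $3/2-m$ is not optimal, but it serves for all $m\geq2$. We also write $\kk_n(X):=|X|^{3/2-m}\la X\ra^{-n}$.

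\begin{lemma}\label{massive}
Let $d\geq1/4$ and let $w\in H^1(\Omega)$ solve $(1-\E)w=0$. Then
\[
|w(X)|\lesssim\int_{\pO}\kk(X-\xi)h(\xi)\d\sigma(\xi),\qquad X\in\Omega,
\]
with $h=|\partial_\nu w|$ if $\partial_\nu w\in L^p(\sigma)$, and with $h=|w|+|\nabla_Tw|$ if $w|_{\pO}\in\Lip(\pO)$.
\end{lemma}
\begin{proof}
In the first case $w(X)=\int R(X,\xi)\partial_\nu w(\xi)\d\sigma(\xi)$, with the Neumann kernel. In the second case, Definition \ref{adm} (c) and a telescoping sum give
\[
|w(\xi)|\lesssim\sum_{j\geq0}2^{j(m-2)}\int_{\Delta(\xi,c2^{-j})}h\d\sigma\lesssim\int R_0(\xi,\xi')h(\xi')\d\sigma(\xi'),\qquad\xi\in\pO.
\]
The last step uses the Gaussian lower bound at times $t\approx4^{-j}$. The potential on the right solves the equation in $\Omega$, so by the maximum principle it dominates a multiple of $|w|$ there.
\end{proof}

Let $G(X,X')$ be the Green function of $-\E$ with pole at $X'$. Let $U$ be the Green function with pole at infinity if $d=\infty$, and with pole at a point $X_*$ with $\delta(X_*)\approx d$ otherwise. Let $\omega$ be the elliptic measure of $\E^*$ with the same pole, and put
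\[
k_\rho(\xi):=\omega(\Delta(\xi,\rho))/\sigma(\Delta(\xi,\rho)).
\]
The next lemma collects the classical bounds for the Green function and the boundary Harnack principle, with H\"older continuity of quotients. See \cite{Ke,DFM,AHMT}, and \cite{DEM} for the pole at infinity.

\begin{lemma}\label{green}
The measure $\omega$ is doubling, and there are $\alpha,c_1\in(0,1)$ such that the following hold for $\xi\in\pO$ and $0<\rho\leq2d$.
\begin{itemize}
\item[(i)] If $X\in\Omega\cap B(\xi,c_1\rho)$, then $U(X)\lesssim\rho k_\rho(\xi)$. The reverse inequality holds if also $\delta(X)\gtrsim\rho$.
\item[(ii)] If $X,X'\in\Omega$ and $|X-X'|\lesssim\delta(X)$, then
\[
G(X,X')\lesssim\delta(X)^{1/2}|X-X'|^{3/2-m}\bigl(\delta(X')/\delta(X)\bigr)^\alpha.
\]
\item[(iii)] If $X'\in\Omega$ and $\rho/2\leq|X'-\xi|<\rho$, then $K(\xi,X'):=\lim_{X\to\xi}G(X,X')/U(X)$ exists, and for $X\in\Omega\cap B(\xi,c_1\rho)$,
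\[
K(\xi,X')+\Bigl(\frac{\rho}{|X-\xi|}\Bigr)^{\alpha}\Bigl|\frac{G(X,X')}{U(X)}-K(\xi,X')\Bigr|\lesssim\frac{\rho^{1-m}}{k_\rho(\xi)}\Bigl(\frac{\delta(X')}{\rho}\Bigr)^\alpha.
\]
\end{itemize}
\end{lemma}

Solvability of $(D)_{p'}^{\E^*}$ is equivalent to the condition that $\d\omega=k\d\sigma$ with
\begin{equation}\label{RH}
\Bigl(\fint_\Delta k^p\d\sigma\Bigr)^{1/p}\leq c\fint_\Delta k\d\sigma\quad\text{for all surface balls }\Delta,
\end{equation}
and we take \eqref{RH} as its definition. The following facts are known, see \cite{KP,MT}. We include the arguments in the form in which we need them.

\begin{lemma}\label{facts}
\begin{itemize}
\item[(i)] Let $w\in\dot H^1(\Omega)$ solve $\E w=F$ with $F$ bounded. If $N_\E(\nabla w)\in L^p(\sigma)$, then $\partial_\nu w$ exists and $\|\partial_\nu w\|_{L^p(\sigma)}\lesssim\|N_\E(\nabla w)\|_{L^p(\sigma)}$.
\item[(ii)] $(R)_p^\E$ implies \eqref{RH}.
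\item[(iii)] If $(N)_p^\E$ is solvable, then its estimate holds for every $v\in\dot H^1(\Omega)$ with $\E v=0$ and $\partial_\nu v\in L^p(\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The left-hand side of \eqref{conormal} does not change if $\phi$ is replaced by $\phi(1-\delta/\epsilon)_+$. As $\epsilon\to0$, the only term which survives is bounded by
\[
\frac c\epsilon\int_{\{\delta<\epsilon\}}|\nabla w||\phi|\d X\lesssim\int_{\pO}N_\E(\nabla w)(\xi)\sup_{B(\xi,c\epsilon)}|\phi|\d\sigma(\xi).
\]
The claim follows by duality.

(ii) Consider $\Delta=\Delta(\xi_0,\rho)$ with $\rho\ll d$. Choose $h\geq0$ with Lipschitz constant at most $c/\rho$, supported in $\Delta(\xi_0,c\rho)$, vanishing on a large multiple of $\Delta$, and equal to $1$ on some surface ball of radius $\rho$. By the boundary Harnack principle, the solution $v$ with trace $h$ satisfies $v\gtrsim U/(\rho k_\rho(\xi_0))$ in $\Omega\cap B(\xi_0,2\rho)$. For $\xi\in\Delta$, we have $v\lesssim sN_\E(\nabla v)(\xi)$ at corkscrew points for $\Delta(\xi,s)$, $s\leq\rho$. By Lemma \ref{green} (i), $\sup_{s\leq\rho}k_s(\xi)\lesssim\rho k_\rho(\xi_0)N_\E(\nabla v)(\xi)$. Taking $L^p(\Delta)$ norms gives \eqref{RH}. Larger balls are handled by covering.

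(iii) Let $E$ be the space of $h\in L^p(\sigma)$ such that $\phi\mapsto\int h\phi\d\sigma$ is bounded with respect to $\|\nabla\phi\|_{L^2(\Omega)}$, with the sum of the two norms. By Fatou's lemma, it suffices to show that the functions in $\Lip(\pO)$ with integral zero are dense in $E$. A functional on $E$ has the form $h\mapsto\la h,z\ra-\int hz'\d\sigma$, with $z\in\dot H^1(\Omega)$ and $z'\in L^{p'}(\sigma)$. If it annihilates these functions, then, after adding a constant to $z$, the trace of $z$ is $z'$. We truncate $z$, cut it off at infinity, and mollify. The cutoff is justified by the Sobolev inequality if $m\geq3$, and is taken logarithmic if $m=2$. This gives $z_j\in\Lip(\R^m)$ with $\nabla z_j\to\nabla z$ in $L^2(\Omega)$ and $z_j\to z'$ in $L^{p'}(\sigma)$. Hence the functional vanishes on $E$.
\end{proof}

\subsection{Littlewood-Paley theory}
We first compare the size of a frequency at two points.

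\begin{lemma}\label{slow}
With $\lambda=\lambda(X,\zeta)$, we have
\[
\lambda\,(1+\lambda|X-X'|)^{-1/3}\lesssim\lambda(X',\zeta)\lesssim\lambda\,(1+\lambda|X-X'|)^{1/2}.
\]
\end{lemma}
\begin{proof}
By scaling we may assume that $\lambda=1$. Put $\ell=\max\{|\eta|^{1/3},d^{-1}\}\leq1$. The upper bound follows from $|V(X',\zeta)|\leq1+|X-X'|$. If $\ell^3\la X-X'\ra\leq1/4$, then $|V(X,\zeta)|\geq3/4$ and $|V(X',\zeta)|\geq1/2$. Otherwise $\lambda(X',\zeta)\geq\ell\gtrsim\la X-X'\ra^{-1/3}$.
\end{proof}

We write $\mu(D)$ for the Fourier multiplier in $Z$ with symbol $\mu$. Fix $\Phi\in C_0^\infty((1/2,2))$, $\Phi\geq0$, with $\sum_r\Phi(r\,\cdot)=1$ on $(0,\infty)$, and put
\[
Q_r^X:=\Phi(r\lambda(X,D)),\qquad P_s^X:=\sum_{r\geq s}Q_r^X,\qquad \M^Xa(Z):=\sup_{r>0}\fint_{Z+I_r^X}|a|.
\]
The symbol of $P_s^X$ equals $1$ where $s\lambda(X,\zeta)\leq1$, and vanishes where $s\lambda(X,\zeta)\geq2$. The measure preserving shear $S_1^X$ conjugates these operators to the standard ones for the dilations $(r^3Y,r^2t)$. Hence, uniformly in $X$ and $d$, we have the Fefferman-Stein inequality for $\M^X$, the pointwise bounds $|Q_r^Xa|+|P_r^Xa|\lesssim\M^Xa$, and the Littlewood-Paley inequalities
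\begin{equation}\label{LP}
\Bigl\|\Bigl(\sum_r|Q_r^Xa|^2\Bigr)^{1/2}\Bigr\|_{L^p}\lesssim\|a\|_{L^p},\qquad
\Bigl\|\sum_rQ_r^Xa_r\Bigr\|_{L^p}\lesssim\Bigl\|\Bigl(\sum_r|a_r|^2\Bigr)^{1/2}\Bigr\|_{L^p},
\end{equation}
where $L^p=L^p(\R^{m+1})$. See \cite{St}.

\begin{lemma}\label{cotlar}
Let $L\geq1$ be an integer. Let $a_\rho\in L^2\cap L^p$ be a finite family with $\widehat{a_\rho}$ supported in $\{2^{-L}\leq\rho\lambda(X,\cdot)\leq2^L\}$. Then
\[
\Bigl\|\sup_s\Bigl|\sum_{\rho\geq s}a_\rho\Bigr|\Bigr\|_{L^p}\lesssim L\Bigl\|\Bigl(\sum_\rho|a_\rho|^2\Bigr)^{1/2}\Bigr\|_{L^p}.
\]
\end{lemma}
\begin{proof}
Since $a_\rho=\sum_{|j|\leq L}Q^X_{2^j\rho}a_\rho$, it suffices to estimate $\sup_s|\sum_{r\geq s}Q_r^Xa_r|$ for an arbitrary finite family. Put $a=\sum_rQ_r^Xa_r$. We have $P_s^XQ_r^X=Q_r^X$ for $r\geq2s$, and $P_s^XQ_r^X=0$ for $r\leq s/4$. So the supremum is at most $c\M^Xa+c\sup_r\M^Xa_r$, and \eqref{LP} applies.
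\end{proof}

Let $\M_\sigma$ and $\M_\omega$ be the uncentered maximal operators on $\pO$ with respect to $\sigma$ and $\omega$. On $\Sigma$ they act for fixed $Z$. For a sequence $b=(b_r)$ of functions on $\Sigma$, let $\|b\|_{p,2}=\|(\sum_r|b_r|^2)^{1/2}\|_p$. For a scalar or vector-valued function $h$ on $\Sigma$, put
\[
h_r^*(\xi,Z):=\sum_s\min\{s/r,\,r/s\}\,\M^\xi\bigl(Q_s^\xi h(\xi,\cdot)\bigr)(Z).
\]
By Young's inequality, \eqref{LP}, and the Fefferman-Stein inequalities for $\M^\xi$ and $\M_\sigma$,
\begin{equation}\label{star}
\|(\M_\sigma h_r^*)\|_{p,2}\lesssim\|h\|_p.
\end{equation}

\section{Proof of Theorem \ref{thmU}}\label{Sec3}

Under the Fourier transform in $Z$, the operator $\gamma-\L$ becomes
\[
H_\zeta:=-\E+\gamma+iV(\cdot,\zeta)=(1-\E)-W_\zeta,\qquad W_\zeta:=1-\gamma-iV(\cdot,\zeta).
\]
Throughout this section, $H_\zeta^{-1}$ and $R$ carry the boundary condition of the problem under consideration.

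\subsection{The resolvent}
Assume that $\zeta\neq0$ or $d<\infty$. Let $\mathcal H_\zeta$ be the completion of $C_0^\infty(\Omega)$ in the Dirichlet case, and of $C_0^\infty(\R^m)|_\Omega$ in the Neumann case, in the norm
\[
\|w\|_\zeta^2:=\int_\Omega\bigl(|\nabla w|^2+\lambda(X,\zeta)^2|w|^2\bigr)\d X.
\]
The form $B_\zeta(w,\phi)=\int_\Omega(A\nabla w\cdot\overline{\nabla\phi}+(\gamma+iV)w\overline\phi)$ is bounded on $\mathcal H_\zeta$.

\begin{lemma}\label{coer}
There is a function $\vartheta$ such that multiplication by $\vartheta$ is an isomorphism of $\mathcal H_\zeta$, of norm at most $c$, and $\operatorname{Re}B_\zeta(w,\vartheta w)\gtrsim\|w\|_\zeta^2$. In particular, $H_\zeta$ is an isomorphism of $\mathcal H_\zeta$ onto its antidual, with bounds independent of $\zeta$.
\end{lemma}
\begin{proof}
Let $\ell=\max\{|\eta|^{1/3},d^{-1}\}$ and $\chi=\max\{-1,\min\{1,V/\ell^2\}\}$. If $\ell=0$, let $\chi=\operatorname{sgn}\tau$. Then $|\nabla\chi|\leq\ell$, $V\chi\geq0$ and $\lambda^2\approx\ell^2+V\chi$. Put
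\[
E(w):=\int_\Omega\bigl(|\nabla w|^2+(\gamma+V\chi)|w|^2\bigr).
\]
We claim that $\ell^2\int|w|^2\lesssim E(w)$, so that $E(w)\approx\|w\|_\zeta^2$. If $\ell=d^{-1}$, this follows from the Poincar\'e inequality in the Dirichlet case, and from $\gamma=\ell^2$ in the Neumann case. Otherwise $V$ is affine with slope $\ell^3$. By the corkscrew condition, each set $\Omega\cap B(X,1/\ell)$, $X\in\Omega$, then contains a ball $B'$ of radius comparable to $1/\ell$ on which $V\chi\gtrsim\ell^2$. The claim follows by summing \eqref{poi} over a covering with bounded overlap.

Let $\vartheta=1+i\epsilon\chi$, $0<\epsilon<1$. Then, with norms in $L^2(\Omega)$,
\[
\operatorname{Re}B_\zeta(w,\vartheta w)\geq\epsilon E(w)+(\kappa^{-1}-\epsilon-\epsilon\kappa)\|\nabla w\|^2-\epsilon\kappa\ell\|w\|\|\nabla w\|.
\]
The last term is at most $\epsilon E(w)/2+c\epsilon\|\nabla w\|^2$ in absolute value. We fix $\epsilon$ small and apply the Lax-Milgram lemma.
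\end{proof}

Let $\mathscr S$ be the space of $w$ such that $\la X\ra^nw\in L^2(\Omega)$ for all $n$. Let $\mathscr R$ be the space of $w$ such that $\la X\ra^nw$ belongs to $H^1(\Omega)$, and is bounded and continuous on $\overline\Omega$, for all $n$. We put
\[
\mathcal C:=\{\zeta\mid1/4\leq\lambda(0,\zeta)\leq4\}.
\]
If $\mathcal C$ is non-empty, then $d\geq1/4$.

\begin{lemma}\label{kernel}
For $\eta\neq0$, the operator $H_\zeta^{-1}$ maps $\mathscr R$ into itself and depends continuously on $\zeta$. If $0\in\Omega$ and $\zeta\in\mathcal C$, then
\[
(H_\zeta^{-1}h)(0)=\int_\Omega J_\zeta(X)h(X)\d X,\qquad h\in\mathscr R,
\]
where $|\partial_\zeta^\beta J_\zeta(X)|\leq c_{\beta,n}\kk_n(X)$ for all $\beta$ and $n$.
\end{lemma}
\begin{proof}
Let $\zeta\in\mathcal C$. By Lemma \ref{slow}, $\lambda(X,\zeta)\gtrsim\la X\ra^{-1/3}$. For $L,j\geq1$, the bounded weight $\varrho=\min\{(L+|X|)^n,j\}$ therefore satisfies $|\nabla\varrho|\leq cnL^{-2/3}\lambda\varrho$. If $h\in\mathscr S$, $w=H_\zeta^{-1}h$ and $L$ is large depending on $n$, it follows that
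\[
|B_\zeta(\varrho w,\phi)-B_\zeta(w,\varrho\phi)|\leq cnL^{-2/3}\|\varrho w\|_\zeta\|\phi\|_\zeta.
\]
We take $\phi=\vartheta\varrho w$, fix $L$ large, and obtain $\|\varrho w\|_\zeta\lesssim\|\varrho h/\lambda\|_{L^2}$. Letting $j\to\infty$ gives
\begin{equation}\label{weighted}
\|\la X\ra^nH_\zeta^{-1}h\|_{H^1(\Omega)}\leq c_n\|\la X\ra^{n+1}h\|_{L^2(\Omega)}.
\end{equation}
On $\mathscr S$ we have $H_\zeta^{-1}-H_{\zeta'}^{-1}=iH_\zeta^{-1}V(\cdot,\zeta'-\zeta)H_{\zeta'}^{-1}$. Hence $H_\zeta^{-1}$ is smooth in $\zeta$, and each derivative satisfies \eqref{weighted} with a loss of finitely many more powers of $\la X\ra$. The same holds for the transpose $H_\zeta^T$, which is the operator associated with $A^T$.

We now omit $\zeta$. On $\mathscr S$,
\begin{equation}\label{resid}
H^{-1}=R+RWH^{-1}=R+H^{-1}WR.
\end{equation}
Using each identity $m$ times, we obtain
\begin{equation}\label{param}
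H^{-1}=\sum_{j=0}^{2m-1}R(WR)^j+(RW)^mH^{-1}(WR)^m.
\end{equation}
The terms in the sum are polynomials in $\zeta$. Since $|W|\lesssim\la X\ra$, by \eqref{Rker} their kernels at $(0,X)$, and the $\zeta$-derivatives of these, are bounded by $c_n\kk_n(X)$.

Each convolution with $\kk$ lowers the order of a singularity by $3/2$, so the $m$-fold convolution of $\kk$ is bounded and decays exponentially. Thus the kernel $\phi_\zeta$ of $(RW)^m$ at $(0,\cdot)$ belongs to $\mathscr S$, and $(R^TW)^m$ maps $\mathscr S$ to bounded, rapidly decreasing functions. The kernel of the last term in \eqref{param} at $(0,\cdot)$ is $(R^TW)^m(H^T)^{-1}\phi_\zeta$. By \eqref{weighted}, this function and its $\zeta$-derivatives are bounded by $c_n\kk_n$. This proves the second statement.

On a compact subset of $\{\eta\neq0\}$, $\lambda$ is bounded below, so \eqref{weighted} holds with constants depending on that set. Together with \eqref{param}, this gives the first statement.
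\end{proof}

\subsection{Existence and uniqueness}
We call $u$ a \emph{regular solution} if $\zeta\mapsto\widehat u(\cdot,\zeta)$ is a continuous map into $\mathscr R$, with compact support in $\{\eta\neq0\}$, and $H_\zeta\widehat u(\cdot,\zeta)=0$ in $\Omega$.

\begin{lemma}\label{exist}
For data in $\Da$, \eqref{DP} and \eqref{NP} have unique weak solutions. For data in $\Da_0$, these are regular solutions. To prove \eqref{Rp}, \eqref{Np} or Theorem \ref{thmU}, it suffices to consider data in $\Da_0$.
\end{lemma}
\begin{proof}
Consider the datum $h(\xi)\varphi(Z)$. For $\eta\neq0$, Lemma \ref{coer} gives a solution $w_\zeta$ of $H_\zeta w_\zeta=0$ with Dirichlet or Neumann datum $h$. In the Dirichlet case, it is obtained by correcting an extension of $h$ in $\Lip(\R^m)$. Since $\lambda\geq|\eta|^{1/3}$, we have $\|w\|_{H^1}\lesssim(1+|\eta|^{-1/3})\|w\|_\zeta$ for all $w$, and hence
\[
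\|w_\zeta\|_{H^1(\Omega)}\leq c_h(1+|\eta|^{-2/3})\la\zeta\ra.
\]
As $m\geq2$, the function $\widehat u=\widehat\varphi(\zeta)w_\zeta$ belongs to $L^1\cap L^2(\R^{m+1},H^1(\Omega))$, and $u$ is a weak solution.

If $u$ is a weak solution with zero data, then $w=\widehat u(\cdot,\zeta)\in H^1(\Omega)$ solves the homogeneous problem for a.e.\ $\zeta$. Testing with $\chi^2w$, for a real cutoff $\chi$, and taking real parts gives $\int\chi^2|\nabla w|^2\lesssim\int|\nabla\chi|^2|w|^2$. Hence $w$ is constant, and the equation gives $w=0$.

Let $w^0$ solve $(1-\E)w^0=0$ with datum $h$. Then $w^0\in\mathscr R$, by Lemma \ref{massive}, the Caccioppoli inequality and boundary continuity. Since $w_\zeta=w^0+H_\zeta^{-1}W_\zeta w^0$, Lemma \ref{kernel} shows that data in $\Da_0$ give regular solutions.

Finally, let $\widehat{\varphi_j}=(1-\chi_1(j\eta))\chi_2(\zeta/j)\widehat\varphi$, where $\chi_1,\chi_2\in C_0^\infty$ equal $1$ near the origin. Then $\varphi_j\to\varphi$ in $W^{1,p}(\R^{m+1})$. For $\xi$ in a bounded set, the $L^p$ norm of $Q_r^\xi\lambda(\xi,D)a$ is at most $c\min\{r,1/r\}\|a\|_{W^{1,p}}$. Hence the data converge in the norms appearing in \eqref{Rp} and \eqref{Np}. The solutions converge in $H^1(\Omega)$ for each $Z$, and $\D u_j\to\D u$ in $L^2_{\rm loc}(\Sigma)$. The estimates pass to the limit by Fatou's lemma.
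\end{proof}

\subsection{Pointwise estimates}
Let $n_0=2m+2$.

\begin{lemma}\label{data}
There is $n_1=n_1(m)$ such that, if $\mu$ is smooth and supported in $\mathcal C$, $h\in L^p(\Sigma)$ and $f\in\Da_0$, then on $\Sigma$
\[
|\mu(D)h|\lesssim\|\mu\|_{C^{n_0}}\la\xi\ra^{n_1}h_1^*,\qquad|\mu(D)f|\lesssim\|\mu\|_{C^{n_0}}\la\xi\ra^{n_1}(\D f)_1^*.
\]
\end{lemma}
\begin{proof}
Let $\|\mu\|_{C^{n_0}}=1$. The kernel of $\mu(D)$ is bounded by
\[
c\la Z\ra^{-n_0}\lesssim\la\xi\ra^{n_0}\la(S_1^\xi)^{-1}Z\ra^{-n_0}.
\]
Since $2n_0>3m+2$, it follows that $|\mu(D)a|\lesssim\la\xi\ra^{n_0}\M^\xi a$. By Lemma \ref{slow}, $\mu(D)Q_s^\xi=0$ unless $\la\xi\ra^{-1/2}\lesssim s\lesssim\la\xi\ra^{1/3}$. Writing $\mu(D)h=\sum_s\mu(D)Q_s^\xi h$ gives the first inequality. For the second, apply the first to $\D f$ and the multiplier $\mu/\lambda(\xi,\cdot)$. Its $C^{n_0}$ norm is bounded by a fixed power of $\la\xi\ra$, because $\lambda^{12}$ is a polynomial in $(\xi,\zeta)$ and $\lambda(\xi,\cdot)\gtrsim\la\xi\ra^{-1/3}$ on $\mathcal C$.
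\end{proof}

From now on, $u$ is a regular solution of one of the following two kinds.
\begin{itemize}
\item[(D)] $\gamma=0$, and $u$ has trace $f\in\Da_0$. We put $\beta_r=(\nabla_Tf)_r^*+(\D f)_r^*$ and $\mathfrak n=\|\nabla_Tf\|_p+\|\D f\|_p$.
\item[(N)] $\gamma=d^{-2}$, and $\partial_\nu u(\cdot,Z)=g(\cdot,Z)$ with $g\in L^p(\Sigma)$. We put $\beta_r=g_r^*$ and $\mathfrak n=\|g\|_p$.
\end{itemize}
In both cases we set $b_r:=\M_\sigma\beta_r$. By \eqref{star},
\begin{equation}\label{bn}
\|b\|_{p,2}\lesssim\mathfrak n.
\end{equation}
We measure multipliers by the norm $\|\mu\|_{X,r}:=\|\mu\circ(S_r^X)^{-T}\|_{C^{n_0}}$.

\begin{lemma}\label{point}
Let $X\in\Omega$ and $\xi\in\pO$ satisfy $|X-\xi|\leq8\Lambda\delta(X)$. Let $\mu$ be smooth and supported in $\{1/4\leq r\lambda(X,\cdot)\leq4\}$. Then, for every $n$,
\[
|\mu(D)u(X,Z)|\leq c_n\,r\,\|\mu\|_{X,r}\,\bigl(1+\delta(X)/r\bigr)^{-n}\,b_r(\xi,Z).
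\]
\end{lemma}
\begin{proof}
By \eqref{norm} we may assume that $X=0$ and $r=1$. We also assume that $\|\mu\|_{C^{n_0}}=1$. Define $v$ by $\widehat v=\widehat u-RW_\zeta\widehat u$. For each $Z$, the function $v(\cdot,Z)$ solves $(1-\E)v=0$. It has trace $f(\cdot,Z)$ in case (D), and conormal derivative $g(\cdot,Z)$ in case (N).

Let $\tilde\mu$ be any smooth multiplier supported in $\mathcal C$. It commutes with $\E$, $\partial_\nu$ and $\nabla_T$. So Lemmas \ref{massive} and \ref{data} give, for $X'\in\Omega$,
\begin{equation}\label{vest}
|\tilde\mu(D)v(X',Z)|\lesssim\|\tilde\mu\|_{C^{n_0}}\int_{\pO}\kk(X'-\xi')\la\xi'\ra^{n_1}\beta_1(\xi',Z)\d\sigma(\xi').
\end{equation}
By \eqref{resid}, $\widehat u=\widehat v+H_\zeta^{-1}W_\zeta\widehat v$. Therefore
\[
\mu(D)u(0,Z)=\mu(D)v(0,Z)+\int_\Omega\mu_{X'}(D)v(X',Z)\d X',\qquad \mu_{X'}(\zeta):=\mu(\zeta)J_\zeta(X')W_\zeta(X').
\]
By Lemma \ref{kernel}, $\|\mu_{X'}\|_{C^{n_0}}\leq c_n\kk_n(X')$ for all $n$. We insert \eqref{vest} and use that $\kk_n*\kk\leq c_n\kk_n$. As $n$ is arbitrary, this yields
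\[
|\mu(D)u(0,Z)|\leq c_n\int_{\pO}\kk_{2n}(\xi')\beta_1(\xi',Z)\d\sigma(\xi').
\]
For $\xi'\in\pO$ we have $|\xi'|\gtrsim\delta(0)+|\xi-\xi'|$, and so $\kk_{2n}(\xi')\leq c_n(1+\delta(0))^{-n}\kk_n(\xi-\xi')$. For $n\geq1$, the kernel $\kk_n$ is radially decreasing and integrable in dimension $m-1$. By Definition \ref{adm} (b), the integral of $\kk_n(\xi-\cdot)\beta_1$ is at most $c\M_\sigma\beta_1(\xi,Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmU}}
We prove that every regular solution of kind (N) satisfies
\begin{equation}\label{trace}
\|\D u\|_p\lesssim\|g\|_p.
\end{equation}
By Lemma \ref{exist}, this implies the theorem. Fix $\xi$ and $r$, and let $\mu=\lambda(\xi,\cdot)\Phi(r\lambda(\xi,\cdot))$. For $X\in\Gamma(\xi)$ close to $\xi$, this multiplier is supported in $\{1/4\leq r\lambda(X,\cdot)\leq4\}$, and $\|\mu\|_{X,r}\lesssim1/r$. Applying Lemma \ref{point} and letting $X\to\xi$, we get $|Q_r^\xi\D u(\xi,Z)|\lesssim b_r(\xi,Z)$. Now apply Lemma \ref{cotlar} to the finite sum $\D u(\xi,\cdot)=\sum_rQ_r^\xi\D u(\xi,\cdot)$, integrate in $\xi$, and use \eqref{bn}. \qed

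\section{Proof of Theorem \ref{thmR} and Theorem \ref{thmN}}\label{Sec4}

Let $u$ be a regular solution of kind (D) or (N). For each $Z$ we have $\E u=F$, where $F:=(\T+\gamma)u$. We decompose
\[
F=\sum_rF_r,\qquad F_r(X,\cdot):=Q_r^XF(X,\cdot).
\]
Since $u$ is regular, $\sum_r|F_r|$ is bounded and rapidly decreasing in $X$. We apply Lemma \ref{point} with $\mu=(\gamma+iV(X,\cdot))\Phi(r\lambda(X,\cdot))$, for which $\|\mu\|_{X,r}\lesssim r^{-2}$. This gives
\begin{equation}\label{Fr}
|F_r(X,Z)|\lesssim r^{-1}\bigl(1+\delta(X)/r\bigr)^{-2}b_r(\xi,Z)\quad\text{if }|X-\xi|\leq8\Lambda\delta(X).
\end{equation}

\subsection{The Green potential}
Define
\[
e(X,Z):=-\int_\Omega G(X,X')F(X',Z)\d X'.
\]
For each $Z$, this is the solution in $\dot H^1(\Omega)$ of $\E e=F$ with zero trace. The following lemma is the main step.

\begin{lemma}\label{key}
If \eqref{RH} holds, then $\|N_\E(\nabla_Xe)\|_p\lesssim\|b\|_{p,2}$.
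\end{lemma}
\begin{proof}
\emph{Step 1: the source in a boundary ball.} Fix $\xi\in\pO$. For $l\in\mathbb Z$ and $\rho\lesssim d$, put
\[
B_{\rho,l}(\xi,Z):=\fint_{\Delta(\xi,3\rho)}b_{2^l\rho}(\cdot,Z)\d\sigma.
\]
Let $r=2^l\rho$. At each point $X'\in\Omega\cap B(\xi,\rho)$, we average \eqref{Fr} over $\pO\cap B(X',2\delta(X'))$, which is a subset of $\Delta(\xi,3\rho)$ of measure comparable to $\delta(X')^{m-1}$. By Fubini's theorem,
\begin{equation}\label{ball}
\begin{split}
\rho^{1-m}\int_{\Omega\cap B(\xi,\rho)}\Bigl(\frac{\delta(X')}\rho\Bigr)^\alpha|F_r(X',Z)|\d X'
&\lesssim B_{\rho,l}\int_0^{2\rho}\Bigl(\frac y\rho\Bigr)^\alpha\Bigl(1+\frac yr\Bigr)^{-2}\frac{\mathrm dy}r\\
&\lesssim2^{-\alpha|l|}B_{\rho,l}.
\end{split}
\end{equation}
Let $\Omega_\rho=\{X'\in\Omega\mid\rho/2\leq|X'-\xi|<\rho\}$, which is empty for $\rho>2d$. Define
\[
a_{\rho,l}(\xi,Z):=\int_{\Omega_\rho}K(\xi,X')F_{2^l\rho}(X',Z)\d X'.
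\]
By Lemma \ref{green} (iii) and \eqref{ball},
\begin{equation}\label{asize}
|a_{\rho,l}|\lesssim2^{-\alpha|l|}B_{\rho,l}/k_\rho(\xi).
\end{equation}
By Lemma \ref{slow}, the Fourier transform of $a_{\rho,l}(\xi,\cdot)$ is supported in
\begin{equation}\label{asupp}
\{\zeta\mid2^{-2|l|-c}\leq\rho\lambda(\xi,\zeta)\leq2^{2|l|+c}\}.
\end{equation}
For fixed $\xi$ and $l$, only finitely many $a_{\rho,l}$ are non-zero, because $\widehat u$ has compact support in $\{\eta\neq0\}$.

\emph{Step 2: a pointwise bound.} Let $X_0\in\Gamma(\xi)$, $\delta=\delta(X_0)$ and $X\in2B_{X_0}$. Choose a dyadic $s\approx\delta$ such that $3B_{X_0}\subset B(\xi,c_1s)$. We split the integral defining $e(X,Z)$ into three parts.

On $3B_{X_0}$, \eqref{Fr} holds with the point $\xi$, and summing in $r$ gives
\begin{equation}\label{Fnear}
\delta|F(X',Z)|\lesssim\sup_rb_r(\xi,Z).
\end{equation}
By Lemma \ref{green} (ii), this region contributes at most $c\delta\sup_rb_r(\xi,Z)$. On the rest of $\Omega\cap B(\xi,s)$ we have $G(X,X')\lesssim s^{2-m}(\delta(X')/s)^\alpha$. By \eqref{ball}, its contribution is at most $c\delta\sup_r\M_\sigma b_r(\xi,Z)$.

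On $\Omega_\rho$, $\rho\geq2s$, we replace $G(X,X')$ by $U(X)K(\xi,X')$. By Lemma \ref{green} (i), (iii) and \eqref{ball}, these regions together contribute at most
\begin{equation}\label{far}
c\,\delta\,k_s(\xi)\sum_l\biggl(\Bigl|\sum_{\rho\geq2s}a_{\rho,l}\Bigr|+2^{-\alpha|l|}\sum_{2s\leq\rho\leq2d}\Bigl(\frac s\rho\Bigr)^\alpha\frac{B_{\rho,l}}{k_\rho(\xi)}\biggr).
\end{equation}
Let $k_\rho^*=\sup_{\rho'\leq\rho}k_{\rho'}(\xi)$. This is finite for a.e.\ $\xi$, it is non-decreasing in $\rho$, and it does not depend on $Z$. Summation by parts gives
\[
k_s(\xi)\Bigl|\sum_{\rho\geq2s}a_{\rho,l}\Bigr|\leq k_{2s}^*\Bigl|\sum_{\rho\geq2s}\frac{k_\rho^*a_{\rho,l}}{k_\rho^*}\Bigr|\leq2\sup_{s'}\Bigl|\sum_{\rho\geq s'}k_\rho^*a_{\rho,l}\Bigr|=:2A_l(\xi,Z).
\]
By the Caccioppoli inequality,
\[
\Bigl(\fint_{B_{X_0}}|\nabla_Xe|^2\Bigr)^{1/2}\lesssim\sup_{2B_{X_0}}\bigl(\delta^{-1}|e|+\delta|F|\bigr).
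\]
Combining this with \eqref{Fnear} and \eqref{far}, we arrive at
\begin{equation}\label{Ne}
N_\E(\nabla_Xe)\lesssim\sup_r(b_r+\M_\sigma b_r)+\sum_lA_l+\sum_l2^{-\alpha|l|}\sup_{\rho\leq2d}\frac{k_\rho^*}{k_\rho}B_{\rho,l}.
\end{equation}

\emph{Step 3: the weights.} By \eqref{RH} and the doubling property, $k>0$ a.e. For a function $h\geq0$ on $\pO$, let
\[
\widetilde\M h:=\M_\sigma\bigl(k\,\M_\omega(h/k)\bigr).
\]
If $\xi'\in\Delta(\xi,\rho)$, then
\[
\M_\omega(h/k)(\xi')\geq\frac1{\omega(\Delta(\xi,3\rho))}\int_{\Delta(\xi,3\rho)}h\d\sigma\gtrsim\frac1{k_\rho(\xi)}\fint_{\Delta(\xi,3\rho)}h\d\sigma.
\]
We multiply by $k(\xi')$ and average over $\Delta(\xi,\rho')$, $\rho'\leq\rho$. This shows that
\begin{equation}\label{weights}
\frac{k_\rho^*}{k_\rho}B_{\rho,l}\lesssim\widetilde\M b_{2^l\rho}.
\end{equation}
For every surface ball $\Delta$,
\[
\Bigl(\fint_\Delta k^{p-1}\d\omega\Bigr)\Bigl(\fint_\Delta k^{-1}\d\omega\Bigr)^{p-1}=\Bigl(\fint_\Delta k^p\d\sigma\Bigr)\Bigl(\fint_\Delta k\d\sigma\Bigr)^{-p}.
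\]
So \eqref{RH} says precisely that $k^{p-1}$ is a Muckenhoupt $A_p$ weight on the space of homogeneous type $(\pO,\omega)$. By the weighted Fefferman-Stein inequality, see \cite{CMP}, $\M_\omega$ is bounded on $L^p(k^{p-1}\mathrm d\omega;\ell^2)=L^p(k^p\mathrm d\sigma;\ell^2)$. Hence $\widetilde\M$ is bounded on $L^p(\sigma;\ell^2)$. Integrating in $Z$, we obtain
\begin{equation}\label{Mk}
\|(\widetilde\M b_r)\|_{p,2}\lesssim\|b\|_{p,2}.
\end{equation}

\emph{Step 4: summation.} For fixed $\xi$, the numbers $k_\rho^*$ are constants, so by \eqref{asupp} Lemma \ref{cotlar} applies to the functions $k_\rho^*a_{\rho,l}(\xi,\cdot)$. Integrating in $\xi$ and using \eqref{asize}, \eqref{weights} and \eqref{Mk}, we get
\[
\|A_l\|_p\lesssim(1+|l|)\,2^{-\alpha|l|}\|b\|_{p,2},
\]
which is summable in $l$. In the other terms of \eqref{Ne} we bound the suprema by $\ell^2$ norms, and use \eqref{weights}, \eqref{Mk} and the Fefferman-Stein inequality for $\M_\sigma$.
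\end{proof}

\subsection{The non-tangential maximal function}
We next pass from $N_\E$ to $N$.

\begin{lemma}\label{boxes}
For $(\xi,Z)\in\Sigma$,
\[
N(\nabla_Xu)(\xi,Z)\lesssim\M^\xi\bigl(N_\E(\nabla_Xu)(\xi,\cdot)\bigr)(Z)+\sup_rb_r(\xi,Z).
\]
\end{lemma}
\begin{proof}
Let $X_0\in\Gamma(\xi)$, $\delta=\delta(X_0)$ and $Z'\in Z+I_\delta^\xi$, and let $s$ be dyadic with $s\leq\delta<2s$. By Minkowski's inequality, the $L^2$ average of $P_s^\xi\nabla_Xu(\cdot,Z')$ over $B_{X_0}$ is bounded by the first term on the right.

The function $w=(1-P_s^\xi)u$ solves $\E w=(\T+\gamma)w$. Let $X\in2B_{X_0}$. By Lemma \ref{slow}, $(1-P_s^\xi)Q_r^X=0$ for $r\geq cs$. Therefore $w(X,Z')=\sum_{r<cs}\mu_r(D)u(X,Z)$, where $\mu_r$ is the product of $e^{i(Z'-Z)\cdot\zeta}$ and the symbol of $(1-P_s^\xi)Q_r^X$. The matrices $(S_r^X)^{-1}S_s^\xi$ and $(S_r^X)^{-1}S_\delta^\xi$ have norm at most $c(1+\delta/r)^3$, and so
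\[
\|\mu_r\|_{X,r}+r^2\|(\gamma+iV(X,\cdot))\mu_r\|_{X,r}\lesssim(1+\delta/r)^{3n_0}.
\]
Lemma \ref{point}, with $n=3n_0+2$, gives
\[
\delta^{-1}|w(X,Z')|+\delta|(\T+\gamma)w(X,Z')|\lesssim\sum_{r<cs}\frac{\delta/r}{(1+\delta/r)^2}\,b_r(\xi,Z)\lesssim\sup_rb_r(\xi,Z).
\]
By the Caccioppoli inequality, the same bound holds for the $L^2$ average of $\nabla_Xw(\cdot,Z')$ over $B_{X_0}$.
\end{proof}

\subsection{From $\E$ to $\L$}
By Lemma \ref{exist} we may take the data in $\Da_0$, so that $u$ is of kind (D) or (N). Condition \eqref{RH} holds, by assumption in Theorem \ref{thmN} and by Lemma \ref{facts} (ii) in Theorem \ref{thmR}. Hence Lemma \ref{key} and \eqref{bn} give $\|N_\E(\nabla_Xe)\|_p\lesssim\mathfrak n$.

For each $Z$, the function $v=u-e$ belongs to $\dot H^1(\Omega)$ and solves $\E v=0$. In case (D) its trace is $f(\cdot,Z)\in\Lip(\pO)$, and $(R)_p^\E$ gives
\[
\|N_\E(\nabla_Xv)(\cdot,Z)\|_{L^p(\sigma)}\lesssim\|\nabla_Tf(\cdot,Z)\|_{L^p(\sigma)}.
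\]
In case (N) its conormal derivative is $g-\partial_\nu e$. By Lemma \ref{facts} (i) and (iii), for a.e.\ $Z$,
\[
\|N_\E(\nabla_Xv)(\cdot,Z)\|_{L^p(\sigma)}\lesssim\|g(\cdot,Z)\|_{L^p(\sigma)}+\|N_\E(\nabla_Xe)(\cdot,Z)\|_{L^p(\sigma)}.
\]
Integrating in $Z$, we find in both cases that $\|N_\E(\nabla_Xu)\|_p\lesssim\mathfrak n$. Lemma \ref{boxes} and \eqref{bn} now give $\|N(\nabla_Xu)\|_p\lesssim\mathfrak n$, which is \eqref{Rp} or \eqref{Np}.

Suppose in addition that $d=\infty$ and that $u$ solves \eqref{DP} with $f\in\Da_0$. By Lemma \ref{facts} (i), $u$ is also of kind (N), with $\|g\|_p\lesssim\|N_\E(\nabla_Xu)\|_p$. Thus \eqref{trace} gives $\|\D f\|_p\lesssim\|N(\nabla_Xu)\|_p$. For each $Z$, the Poincar\'e inequality along Harnack chains gives
\[
|f(\xi,Z)-f(\xi',Z)|\lesssim|\xi-\xi'|\bigl(N_\E(\nabla_Xu)(\xi,Z)+N_\E(\nabla_Xu)(\xi',Z)\bigr),
\]
and hence $\|\nabla_Tf\|_p\lesssim\|N(\nabla_Xu)\|_p$. This proves the inequality reverse to \eqref{Rp} for $f\in\Da_0$. It extends to $\Da$ by \eqref{Rp} and the approximation in Lemma \ref{exist}.

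\subsection{From $\L$ to $\E$}
Let $h\in\Lip(\pO)$. In the Neumann case, assume that $d=\infty$ and that $h$ has integral zero. Thus $\gamma=0$ in both cases. Let $v$ be the elliptic solution with datum $h$, and let $w_\zeta$ be as in the proof of Lemma \ref{exist}.

By Lemma \ref{coer}, $\|w_\zeta\|_\zeta$ stays bounded as $\zeta\to0$. In the Dirichlet case this holds because a fixed extension of $h$ has bounded norm. In the Neumann case it holds because $|\int h\phi\d\sigma|\leq c_h\|\nabla\phi\|_{L^2(\Omega)}$. For a test function $\phi$,
\[
\Bigl|\int_\Omega Vw_\zeta\overline\phi\Bigr|\leq\|w_\zeta\|_\zeta\,\bigl\||V|^{1/2}\phi\bigr\|_{L^2(\Omega)}\to0\quad\text{as }\zeta\to0.
\]
So every weak limit of $\nabla w_\zeta$ is the gradient of a solution in $\dot H^1(\Omega)$ with datum $h$. By uniqueness, $\nabla w_\zeta\to\nabla v$ weakly in $L^2(\Omega)$.

Fix $\varphi\neq0$ with $\widehat\varphi\in C_0^\infty(\{\eta\neq0\})$, and let $u_\epsilon$ be the solution with datum $h(\xi)\varphi(\epsilon Z)$. The Fourier transform of $\tilde u_\epsilon(X,Z):=u_\epsilon(X,Z/\epsilon)$ is $\widehat\varphi(\zeta)w_{\epsilon\zeta}(X)$. Hence $\nabla_X\tilde u_\epsilon(\cdot,Z)\to\varphi(Z)\nabla v$ weakly in $L^2(\Omega)$ for every $Z$. By lower semicontinuity and Fatou's lemma,
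\[
\|\varphi\|_{L^p}\|N_\E(\nabla v)\|_{L^p(\sigma)}\leq\liminf_{\epsilon\to0}\,\epsilon^{(m+1)/p}\|N(\nabla_Xu_\epsilon)\|_p.
\]
If \eqref{Np} holds, the right-hand side is at most $c\|\varphi\|_{L^p}\|h\|_{L^p(\sigma)}$, and $(N)_p^\E$ follows.

Suppose that \eqref{Rp} holds. On the support of $\widehat\varphi$, we have $\lambda(\xi,\epsilon\zeta)\to d^{-1}$ in $C^\infty$, uniformly for $\xi$ in the support of $h$. We conclude that
\[
\|N_\E(\nabla v)\|_{L^p(\sigma)}\lesssim\|\nabla_Th\|_{L^p(\sigma)}+d^{-1}\|h\|_{L^p(\sigma)}.
\]
If $d<\infty$, we subtract the mean of $h$ and remove the last term by Definition \ref{adm} (c). This gives $(R)_p^\E$, and completes the proofs of Theorems \ref{thmR} and \ref{thmN}. \qed

\section{Proof of Theorem \ref{thmA} and Theorem \ref{thmH}}\label{Sec5}

\subsection{Proof of Theorem \ref{thmA}}
By Theorems \ref{thmR} and \ref{thmN}, and Lemma \ref{facts} (ii), it suffices to know the same statements for $\E$. In case (i), $(R)_p^\E$ and $(N)_p^\E$ are solvable for $1<p<2+\varepsilon$ by \cite{KP,KS}, and by \cite{DK} for the Laplacian. In case (ii), $(R)_p^\E$ is solvable for some $p>1$ by \cite{HKMP}. In case (iii), $(R)_p^\E$ is solvable for some $p>1$ by \cite{DHP} in graph domains, and by \cite{MT,MPT} in bounded chord-arc domains. The latter results are stated for the Haj{\l}asz gradient. Under Definition \ref{adm} (c), its $L^p$ norm is comparable to that of $\nabla_T$, see \cite{MT}. \qed

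\subsection{Proof of Theorem \ref{thmH}}
Kenig and Shen \cite{KS} proved the following. If $A$ is symmetric, $1$-periodic in $x_m$, and satisfies the square Dini condition in the theorem, then $(R)_p^\E$ and $(N)_p^\E$ are solvable for $1<p<2+\varepsilon_0$ in every domain \eqref{graph}. The constants depend on the domain only through $M$. We apply this in $\epsilon^{-1}\Omega$ and rescale. This gives both elliptic estimates for $A(X/\epsilon)$ in $\Omega$, uniformly in $\epsilon$. The uniform estimates for $\L^\epsilon$ then follow from Theorems \ref{thmR} and \ref{thmN}.

To prove the convergence, consider first a datum $h(\xi)\varphi(Z)$ in $\Da$, and let $w_\zeta^\epsilon$ be the functions in the proof of Lemma \ref{exist}. For fixed $\zeta$ with $\eta\neq0$, the norms $\|w_\zeta^\epsilon\|_\zeta$ are bounded uniformly in $\epsilon$. Along a subsequence, $w_\zeta^\epsilon$ converges to some $\bar w_\zeta$, weakly in $H^1(\Omega)$ and strongly in $L^2_{\rm loc}$. By the classical homogenization theorem, see \cite{JKO}, $A(X/\epsilon)\nabla w_\zeta^\epsilon\to\bar A\nabla\bar w_\zeta$ weakly in $L^2(\Omega)$. Hence $\bar w_\zeta$ is the unique solution of the problem with matrix $\bar A$, and the whole family converges.

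The bound for $\|w_\zeta^\epsilon\|_{H^1}$ in Lemma \ref{exist} is uniform in $\epsilon$. By dominated convergence, $u_\epsilon\to\bar u$ weakly in $L^2(\R^{m+1},H^1(\Omega))$. Since $\bar A$ is constant and symmetric, Theorem \ref{thmA} (i) applies to $\bar\L$, after decreasing $\varepsilon_0$ if necessary. The convergence for general data, in the sense of Remark \ref{ext}, follows from the uniform estimates and density. \qed

\end{document}
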